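\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Joint spectra at the infinity of the space of positive metrics:\\ chordal distances, filtrations and flat cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Finski proved that the Mabuchi chordal distance between the geodesic rays of two ample test configurations is the spectral distance between their filtrations. We attach a probability measure on the plane to any two finite energy geodesic rays in any big cohomology class, and show that it computes all the chordal distances $d_p$, $p\in[1,+\infty]$. For the rays of two filtrations on a big line bundle, this measure is the limit of their joint spectra.

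We also prove that any two rays lie in a common flat cone at infinity, and that the limit defining the chordal distance can converge arbitrarily slowly, already for ample test configurations of the projective plane.

\tableofcontents

\section{Introduction}

This article determines the distance between two arbitrary points at the infinity of the space of positive metrics. Our guide is the space of Hermitian norms on a vector space, whose points at infinity are filtrations. Two filtrations split in a common basis. Hence they have a joint spectrum in the plane, this spectrum gives all distances between them, and they lie in a common flat. We prove the analogues of these three facts for geodesic rays of plurisubharmonic metrics, with no assumption of algebraicity, regularity or maximality.

Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, of volume $V$. The spaces $\cE^p$ of $\theta$-psh potentials of finite $p$-energy carry the Mabuchi--Darvas distances $d_p$, due to Darvas \cite{Dar} for K\"ahler classes and to Gupta \cite{Gu1} in general. In Section \ref{s:nu} we extend all $d_p$, $p\in[1,+\infty]$, to $\cE^1$, allowing the value $+\infty$; here $d_{+\infty}$ is the uniform distance. The \emph{chordal distance} of Darvas--Lu \cite{DL} between geodesic rays $u=(u_t)_{t\ge0}$ and $v=(v_t)_{t\geq 0}$ is
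\begin{equation}\label{e:chord}
d_p^c(u,v):=\lim_{t\to\infty}\frac{d_p(u_t,v_t)}{t}.
\end{equation}

Finski \cite[Theorem 1.1]{Fin} computed (\ref{e:chord}) for the Phong--Sturm rays of two ample test configurations: it is the spectral distance between the associated filtrations. By approximation, he extended this for $p<+\infty$ to bounded filtrations and to maximal rays, in the sense of \cite{BBJ}, on an ample line bundle. His argument goes through quantization. For non-maximal rays the distance is not determined by algebraic data, and he asked what happens in that case \cite[\S2.4]{Fin}.

Our answer uses the Legendre transform $\hat u_a:=\inf_{t>0}(u_t-ta)$, $a\in\R$, of Ross--Witt Nystr\"om \cite{RWN}. Let $P(\vp,\psi)$ be the largest $\theta$-psh function below $\vp$ and $\psi$, and let $m(\vp):=V^{-1}\int_X\theta_\vp^n$ be the normalized non-pluripolar mass, with $m(-\infty)=0$. We denote by $x,y$ the coordinates on $\R^2$.

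\begin{thm}\label{t:main}
For any two finite energy geodesic rays $u,v$, there is a unique probability measure $\mu_{u,v}$ on $\R^2$ such that, for all $a,b\in\R$,
\begin{equation}\label{e:mu}
\mu_{u,v}\{x>a,\ y>b\}\ \le\ m\big(P(\hat u_a,\hat v_b)\big)\ \le\ \mu_{u,v}\{x\ge a,\ y\ge b\}.
\end{equation}
For any $p\in[1,+\infty]$ with $d_p(u_0,v_0)<+\infty$, the limit (\ref{e:chord}) exists in $[0,+\infty]$, and
\begin{equation}\label{e:main}
d_p^c(u,v)=\|x-y\|_{L^p(\mu_{u,v})}.
\end{equation}
Moreover, $d_p(u_t,v_t)\le d_p(u_0,v_0)+t\,d_p^c(u,v)$ for all $t\ge0$.
\end{thm}

\begin{rem}
a) We call $\mu_{u,v}$ the \emph{joint spectral measure}. It depends only on the singularity types of $\hat u_a$ and $\hat v_b$. Theorem \ref{t:convex} extends (\ref{e:main}) to all convex functions of $x-y$.

b) For $p=1$, formula (\ref{e:main}) is essentially known: it amounts to Xia's description of the rooftop of two rays \cite{Xia1,Xia2} and the energy formula of \cite{RWN,DX,DZ}; see also Reboulet \cite{Reb}. When one ray is constant, it goes back to Gupta \cite{Gu2}. To our knowledge, for $p>1$ no formula was available for two non-maximal rays, or for two rays in a transcendental or merely big class.
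\end{rem}

Assume now that $X$ is projective and that $\theta$ is the curvature of a smooth metric on a big line bundle $L$. Put $R_k:=H^0(X,L^k)$ and $N_k:=\dim R_k$. A bounded submultiplicative filtration $\cF$ of $\oplus_kR_k$, with weight function $w_\cF$, defines a geodesic ray $u^\cF$, see Section \ref{s:rays}. Given two filtrations, choose a basis $\sigma_1,\dots,\sigma_{N_k}$ of $R_k$ which splits both, and set
\begin{equation}\label{e:muk}
\mu_k:=\frac1{N_k}\sum_{i=1}^{N_k}\delta\Big[\Big(\frac{w_{\cF_1}(\sigma_i)}k,\frac{w_{\cF_2}(\sigma_i)}k\Big)\Big],\qquad d_p(\cF_1,\cF_2):=\limsup_{k\to\infty}\|x-y\|_{L^p(\mu_k)}.
\end{equation}
This is the spectral distance of \cite{CM,BJ,Fin}. We write $\cF\sim\cF'$ if $d_1(\cF,\cF')=0$. We call $\cF$ \emph{valuative} if its weights on $R_k$ agree, up to a uniform $o(k)$, with $\inf_i(\kappa_i\ord_{F_i}+kc_i)$ for some family of prime divisors $F_i$ over $X$ and numbers $\kappa_i\ge0$, $c_i\in\R$.

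\begin{thm}\label{t:filt}
Let $\cF_1,\cF_2$ be bounded submultiplicative filtrations on the section ring of a big line bundle. Then $\mu_k$ converges weakly to $\mu_{u^{\cF_1},u^{\cF_2}}$, and for any $p\in[1,+\infty[$,
\begin{equation}\label{e:filt}
d_p^c(u^{\cF_1},u^{\cF_2})=d_p(\cF_1,\cF_2).
\end{equation}
For $p=+\infty$, identity (\ref{e:filt}) holds if $\cF_1,\cF_2$ are valuative. It can fail otherwise, but we always have
\begin{equation}\label{e:infty}
d_{+\infty}^c(u^{\cF_1},u^{\cF_2})=\min\big\{d_{+\infty}(\cF_1',\cF_2'):\ \cF_1'\sim\cF_1,\ \cF_2'\sim\cF_2\big\},
\end{equation}
where $\cF_1',\cF_2'$ are bounded and submultiplicative. In each case of (\ref{e:filt}), the $\limsup$ in (\ref{e:muk}) is a limit.
\end{thm}

\begin{rem}
a) Filtrations of ample test configurations are valuative, by \cite[\S5]{BHJ} for normal ones and by \cite[\S4.3]{Fin} in general. Hence Theorem \ref{t:filt} contains \cite[Theorem 1.1]{Fin}.

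b) For a single filtration on a big line bundle, the limit of the jumping measures was identified with the spectral measure of a geodesic ray by Finski \cite{FinBig}, extending Hisamoto \cite{His2}. For ample $L$, the limit of $\mu_k$ was introduced algebraically by Blum--Liu--Xu--Zhuang \cite{BLXZ}. Theorem \ref{t:filt} identifies it with an invariant of the two rays.
\end{rem}

The joint spectral measure describes much more than one distance. Fix two rays $u,v$ starting at the envelope $V_\theta$. Let $\mathcal C$ be the convex cone of concave $\mu_{u,v}$-integrable functions $f:\R^2\to\R$ which are non-decreasing in each variable. For $f\in\mathcal C$, let $f(u,v)$ be the smallest geodesic ray from $V_\theta$ lying above all the curves $t\mapsto P(\hat u_a,\hat v_b)+tf(a,b)$.

\begin{thm}\label{t:flat}
The rays $f(u,v)$ exist and have finite energy. The coordinate functions give back $u$ and $v$. For any $f,g\in\mathcal C$, we have $\mu_{f(u,v),g(u,v)}=(f,g)_*\mu_{u,v}$. In particular, for all $p\in[1,+\infty]$,
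\[
d_p^c\big(f(u,v),g(u,v)\big)=\|f-g\|_{L^p(\mu_{u,v})}.
\]
\end{thm}

Thus any two points at infinity lie in a common flat cone, as in a building. Flat cones attached to one filtration on an ample line bundle were constructed by Reboulet--Witt Nystr\"om \cite{RebWN}; they correspond to functions of $x$ alone.

For Hermitian norms, two rays stay at bounded distance from a common flat, so the error $t\,d_p^c(u,v)-d_p(u_t,v_t)$ is bounded. It is natural to expect the same for test configurations. This is false, and there is no rate of convergence at all.

\begin{thm}\label{t:slow}
Let $p\in]1,+\infty[$, and let $\epsilon(t)>0$ tend to $0$ as $t\to\infty$. There are two ample test configurations of $(\PP^2,\mathcal O(30))$ whose geodesic rays $u,v$, emanating from the Fubini--Study metric, satisfy
\[
\limsup_{t\to\infty}\ \frac1{\epsilon(t)}\Big(d_p^c(u,v)-\frac{d_p(u_t,v_t)}t\Big)=+\infty.
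\]
\end{thm}

In particular, the flat cones of Theorem \ref{t:flat} need not be the boundaries of flat cones in $\cE^p$. The case $p=1$ is treated in Remark \ref{r:p1}.

Let us outline the proofs. All the distances $d_p(\vp,\psi)$ can be recovered from the single function $s\mapsto E(P(\vp,\psi+s))$, where $E$ is the Monge--Amp\`ere energy. This is an analytic version of the truncation method of Chen--Maclean \cite{CM}. Along two rays, the slope of such an energy is an integral of masses $m(P(\hat u_a,\hat v_b))$. The diamond inequality of Darvas--Di Nezza--Lu \cite{DDL4} says precisely that these masses form the distribution function of a measure, and Theorem \ref{t:main} follows. Theorem \ref{t:filt} then reduces to a statement on intersections of graded linear series. For Theorem \ref{t:flat}, we compute the mass attached to a convex region of the plane, approximating it by staircases from inside and by polygons from outside. Theorem \ref{t:slow} comes from the jumps of the volume function on the blow-up of nine points of a cubic curve.

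Section \ref{s:prel} contains the preliminaries. Theorems \ref{t:main}, \ref{t:filt}, \ref{t:flat} and \ref{t:slow} are proved in Sections \ref{s:main}, \ref{s:filt}, \ref{s:flat} and \ref{s:slow} respectively.

\medskip
\noindent\textbf{Notations.} We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, $\theta_\vp=\theta+dd^c\vp$ and $\MA(\vp)=V^{-1}\theta_\vp^n$, the product being non-pluripolar \cite{BEGZ}. The constant $-\infty$ is allowed as a $\theta$-psh function. A star denotes upper semicontinuous regularization. For an upper semicontinuous $f$, $P(f)$ is the largest $\theta$-psh function below $f$. We write $V_\theta=P(0)$, $P(\vp_1,\dots,\vp_J)=P(\min_j\vp_j)$ and $P[\vp]=(\lim_{C\to\infty}P(\vp+C,V_\theta))^*$. Finally, $\lambda$ is the coordinate on $\R$, and $\lambda_+=\max(\lambda,0)$.

\section{Potentials, spectral measures, rays and filtrations}\label{s:prel}

Here we collect the results that we quote and derive their first consequences. Section \ref{s:mass} concerns masses and energies, Section \ref{s:nu} expresses $d_p$ through $d_1$, and Section \ref{s:rays} recalls the construction of rays.

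\subsection{Masses, energies and geodesic segments}\label{s:mass}

By \cite{WN} and \cite[\S2]{DDL2}, we have $m(\vp)\le m(\psi)$ if $\vp\le\psi+C$. Also, $m(P[\vp])=m(\vp)$, and $m$ is continuous along almost everywhere increasing sequences. The \emph{diamond inequality} \cite[Lemma 5.1 and Theorem 5.4]{DDL4} states that for all $\theta$-psh $\vp,\psi$, including the case $P(\vp,\psi)\equiv-\infty$,
\begin{equation}\label{e:diamond}
m(\vp)+m(\psi)\le m(\max(\vp,\psi))+m(P(\vp,\psi)).
\end{equation}
If $\vp\le\vp'$, then (\ref{e:diamond}) for $\vp$ and $P(\vp',\psi)$ gives $m(P(\vp',\psi))-m(P(\vp,\psi))\le m(\vp')-m(\vp)$. Hence, for $\vp\le\vp'$ and $\psi\le\psi'$,
\begin{equation}\label{e:lip}
0\le m(P(\vp',\psi'))-m(P(\vp,\psi))\le m(\vp')-m(\vp)+m(\psi')-m(\psi).
\end{equation}

We use the following facts from \cite{BEGZ,DDL1,DDL3}. The energy $E$ is normalized by $E(V_\theta)=0$. For potentials with minimal singularities, it satisfies
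\begin{equation}\label{e:cocycle}
E(\vp)-E(\psi)=\frac1{(n+1)V}\sum_{j=0}^n\int_X(\vp-\psi)\,\theta_\vp^j\wedge\theta_\psi^{n-j}\le\int_X(\vp-\psi)\MA(\psi).
\end{equation}
It is non-decreasing, concave and continuous along decreasing sequences. On $\cE^1=\{E>-\infty\}$ it is also continuous along increasing sequences. Elements of $\cE^1$ have mass one, $\cE^1$ is stable under $P(\cdot,\cdot)$, and
\begin{equation}\label{e:d1}
d_1(\vp,\psi)=E(\vp)+E(\psi)-2E(P(\vp,\psi))
\end{equation}
is a distance. In particular, two ordered elements of $\cE^1$ with the same energy are equal.

A \emph{subgeodesic} is a family $\vp_r$ such that $\vp_{\operatorname{Re}\zeta}(z)$ is $\theta$-psh in $(z,\zeta)$. It is convex in $r$, and $\inf_r\vp_r$ is $\theta$-psh by Kiselman's minimum principle. The \emph{geodesic} between $\vp_0,\vp_1\in\cE^1$ is the largest subgeodesic with boundary values at most $\vp_0,\vp_1$. It lies in $\cE^1$ and restricts to a geodesic on subintervals. Along it, $E$ is affine, $d_1(\vp_r,\vp_{r'})=|r-r'|d_1(\vp_0,\vp_1)$, and $\inf_r\vp_r=P(\vp_0,\vp_1)$. Adding an affine function of $r$ preserves geodesics. Since $E$ is affine, if the endpoints converge monotonically in $\cE^1$, then so do the geodesics.

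The next identity is in the spirit of the valuation property of the Monge--Amp\`ere operator, cf. \cite{Ale}.

\begin{lem}\label{l:val}
If $\vp$, $\psi$ and $\min(\vp,\psi)$ belong to $\cE^1$, then
\[
E(\min(\vp,\psi))+E(\max(\vp,\psi))=E(\vp)+E(\psi).
\]
\end{lem}
\begin{proof}
The truncation $\max(\cdot,V_\theta-j)$ commutes with $\min$ and $\max$, so we may assume that the singularities are minimal. By (\ref{e:cocycle}) and plurifine locality, both $E(\vp)-E(\min(\vp,\psi))$ and $E(\max(\vp,\psi))-E(\psi)$ are equal to $\frac1{(n+1)V}\sum_j\int_{\{\vp>\psi\}}(\vp-\psi)\,\theta_\vp^j\wedge\theta_\psi^{n-j}$.
\end{proof}

\subsection{The relative spectral measure of two potentials}\label{s:nu}

We need two properties of $d_p$, $p<+\infty$, from \cite{Gu1}, recalled in \cite[\S2.4]{Gu2}. First, $d_p$ is continuous along decreasing sequences in $\cE^p$. Second, if $f,g$ are smooth and $\gamma_r$, $r\in[0,1]$, is the geodesic from $P(g)$ to $P(f)$, then, with our normalization of the volume,
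\begin{equation}\label{e:gupta}
d_p(P(f),P(g))^p=\int_X|\dot\gamma_0|^p\MA(P(g)).
\end{equation}
We also use that $\MA(P(h))$ is carried by $\{P(h)=h\}$ for continuous $h$. Finally, by Di Nezza--Trapani \cite{DT}, if $\vp\le g$ is $\theta$-psh and $g$ is smooth, then $\theta_\vp^n=\theta_g^n$ on $\{\vp=g\}$.

For $\vp,\psi\in\cE^1$ and $s\in\R$, put
\[
A_{\vp,\psi}(s):=E(\vp)-E(P(\vp,\psi+s)).
\]

\begin{prop}\label{p:nu}
There is a unique probability measure $\nu_{\vp,\psi}$ on $\R$, of mean $E(\vp)-E(\psi)$, such that for all $s\in\R$,
\begin{equation}\label{e:nu}
\int(\lambda-s)_+\,d\nu_{\vp,\psi}=A_{\vp,\psi}(s),\qquad\int|\lambda-s|\,d\nu_{\vp,\psi}=d_1(\vp,\psi+s).
\end{equation}
If $\vp,\psi\in\cE^p$, $p<+\infty$, then $\|\lambda\|_{L^p(\nu_{\vp,\psi})}=d_p(\vp,\psi)$. Also, $\|\lambda\|_{L^\infty(\nu_{\vp,\psi})}$ is the least $s\in[0,+\infty]$ such that $\vp\le\psi+s$ and $\psi\le\vp+s$.
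\end{prop}

From now on, $d_p(\vp,\psi)$ means $\|\lambda\|_{L^p(\nu_{\vp,\psi})}$, for all $\vp,\psi\in\cE^1$ and $p\in[1,+\infty]$. In K\"ahler classes, $\nu_{\vp,\psi}$ is the measure of Berndtsson \cite{Bern}, studied for singular potentials by Lempert \cite{Lem2}. The use of contact sets below is close to \cite{DNL}.

\begin{proof}
By (\ref{e:d1}), we have
\begin{equation}\label{e:A}
2A_{\vp,\psi}(s)=d_1(\vp,\psi+s)+E(\vp)-E(\psi)-s.
\end{equation}
By the triangle inequality, $A_{\vp,\psi}$ is therefore non-decreasing in $\vp$, and $0\le A_{\vp,\psi}-A_{\vp,\psi'}\le E(\psi')-E(\psi)$ for $\psi\le\psi'$. For $\psi'=\max(\psi,V_\theta-j)$, the function $A_{\vp,\psi'}$ vanishes for large $s$. Letting $j\to\infty$, we get $A_{\vp,\psi}(s)\to0$ as $s\to+\infty$. Also, (\ref{e:A}) gives
\[
A_{\vp,\psi}(s)-A_{\psi,\vp}(-s)=E(\vp)-E(\psi)-s.
\]
Hence $A_{\vp,\psi}$ is asymptotic to $(E(\vp)-E(\psi)-s)_+$ at both ends. It is convex, since $P$ and $E$ are concave and $E$ is monotone. So $\nu_{\vp,\psi}:=A_{\vp,\psi}''$ is a probability measure with the stated mean, and it satisfies (\ref{e:nu}). The measure $\nu_{\psi,\vp}$ is its reflection, and thus, for $1<p<+\infty$,
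\begin{equation}\label{e:mom}
\int|\lambda|^p\,d\nu_{\vp,\psi}=p(p-1)\int_0^\infty s^{p-2}\big(A_{\vp,\psi}(s)+A_{\psi,\vp}(s)\big)\,ds.
\end{equation}
The statement on $L^\infty$ holds because $A_{\vp,\psi}(s)=0$ if and only if $\vp\le\psi+s$. The case $p=1$ is contained in (\ref{e:nu}).

Let $1<p<+\infty$. Assume first that $\vp=P(f)$ and $\psi=P(g)$ with $f,g$ smooth. Put $h_s=\min(f,g+s)$, so that $P(\vp,\psi+s)=P(h_s)$. By (\ref{e:cocycle}) and the support property of $\MA(P(h_s))$,
\[
E(P(h_{s+\delta}))-E(P(h_s))\le\int_X(h_{s+\delta}-h_s)\MA(P(h_s)),\qquad\delta\in\R.
\]
Divide by $\delta$ and let $\delta\to0$ from both sides. At every point $s$ where $A_{\vp,\psi}$ is differentiable, we obtain
\[
\nu_{\vp,\psi}\{\lambda>s\}=-A_{\vp,\psi}'(s)=\MA(P(h_s))\{g+s\le f\}=\MA(P(h_s))\{P(h_s)=g+s\}.
\]
Since $P(h_s)\le\psi+s\le g+s$, the theorem of Di Nezza--Trapani shows that the last quantity equals $\MA(\psi)\{P(h_s)=\psi+s\}$. Let $\gamma_r$ be the geodesic from $\psi$ to $\vp$. Then $P(h_s)-s=\inf_r(\gamma_r-rs)$. By convexity, this equals $\psi$ exactly where $\dot\gamma_0\ge s$, away from $\{\psi=-\infty\}$. Hence $\nu_{\vp,\psi}=(\dot\gamma_0)_*\MA(\psi)$, and (\ref{e:gupta}) gives the claim.

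For general $\vp,\psi\in\cE^p$, take envelopes of smooth functions $\vp_j\searrow\vp$ and $\psi_j\searrow\psi$, all below $\rho=V_\theta+C$. Then $A_{\vp_j,\psi_j}\to A_{\vp,\psi}$ pointwise, and $A_{\vp_j,\psi_j}\le A_{\rho,\psi}$. By monotone convergence and the previous case,
\[
p(p-1)\int_0^\infty s^{p-2}A_{\rho,\psi}(s)\,ds\le\lim_jd_p(\rho,\psi_j)^p<+\infty.
\]
The same holds with $\vp$ and $\psi$ exchanged. We conclude by dominated convergence in (\ref{e:mom}).
\end{proof}

\subsection{Geodesic rays, test curves and filtrations}\label{s:rays}

A \emph{ray} is a family $u_t\in\cE^1$, $t\ge0$, which is a geodesic on every bounded interval. As in \cite{DZ,Gu2}, we include in the definition the bound $u_t\le u_0+Ct$, which is in fact automatic. We put $\bE(u):=E(u_1)-E(u_0)$. The functions $\hat u_a$ are $\theta$-psh, concave and non-increasing in $a$, and equal to $-\infty$ for large $a$.

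A \emph{test curve} is a concave non-increasing family $\psi_a$, $a\in\R$, of $\theta$-psh functions, which equals $-\infty$ for large $a$ and increases almost everywhere to $V_\theta$ as $a\to-\infty$. We put $a^+:=\sup\{a:\psi_a\not\equiv-\infty\}$. The curve has \emph{finite energy} if $\int_{-\infty}^0(1-m(\psi_a))\,da<+\infty$. We use the Ross--Witt Nystr\"om correspondence in the following form.

\begin{thm}[{\cite{RWN}, \cite[\S3, Theorem 3.9]{DZ}}]\label{t:rwn}
If $u$ is a ray from $V_\theta$, then $\hat u$ is a test curve of finite energy, $P[\hat u_a]=\hat u_a$, $u_t=\sup_a(\hat u_a+ta)$ for $t>0$, and
\begin{equation}\label{e:energy}
\bE(u)=\int_\R\big(m(\hat u_a)-\one_{a<0}\big)\,da.
\end{equation}
Conversely, for any test curve $\psi$ of finite energy, there is a unique ray $u$ from $V_\theta$ such that $\hat u_a=P[\psi_a]$ for all $a\ne a^+$.
\end{thm}

We call the latter \emph{the ray of} $\psi$. By the first part, it is the smallest ray from $V_\theta$ which lies above all the curves $t\mapsto\psi_a+ta$.

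Now let $X$ be projective and $\theta=c_1(L,h)$, so that $N_k\sim Vk^n/n!$. A filtration $\cF$ is given by decreasing subspaces $\cF^\lambda R_k=\{w_\cF\ge\lambda\}$, where $w_\cF$ is real-valued on $R_k\setminus\{0\}$. It is \emph{submultiplicative} if $w_\cF(\sigma\sigma')\ge w_\cF(\sigma)+w_\cF(\sigma')$. It is \emph{bounded above} if $w_\cF\le Ck$ on $R_k\setminus\{0\}$, and \emph{bounded} if $|w_\cF|\le Ck$.

For a graded linear series $W\subset\oplus_kR_k$, put
\[
\psi_{W,k}:=\sup\Big\{\tfrac1k\log|\sigma|^2_{h^k}:\ \sigma\in W_k,\ \sup_X|\sigma|_{h^k}\le1\Big\},\qquad\psi_W:=\big(\sup_k\psi_{W,k}\big)^*.
\]
Taking powers of sections shows that $\psi_{W,j!}$ increases almost everywhere to $\psi_W$. For the complete series, $\psi_W=V_\theta$ by \cite{Ber}.

If $\cF$ is submultiplicative and bounded above, put $W^a_k:=\cF^{ka}R_k$ and $\psi_a^\cF:=\psi_{W^a}$. This is a test curve; concavity follows by multiplying powers of sections. If $\cF$ is bounded, then $\psi^\cF_a=V_\theta$ for $a\ll0$, so the curve has finite energy. We denote its ray by $u^\cF$.

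When $L$ is ample and $\theta>0$, the regularized supremum of the curves $\psi^\cF_a+ta$ is already a ray \cite{RWN}. Thus
\begin{equation}\label{e:FS}
u_t^\cF=\Big(\sup_{k\geq 1,\ \sigma\in R_k\setminus\{0\}}\frac1k\Big(\log\frac{|\sigma|^2_{h^k}}{\sup_X|\sigma|^2_{h^k}}+t\,w_\cF(\sigma)\Big)\Big)^*.
\end{equation}
For a test configuration, this is the Phong--Sturm ray \cite{PS1}, see \cite[Theorem 9.2]{RWN}. Up to the normalization of $t$, it is the ray used in \cite{Fin}.

\section{Rooftop envelopes, joint spectral measures and convex order}\label{s:main}

This section proves Theorem \ref{t:main} together with the following refinement. For two rays $u,v$, let $\nu_t$ be the image of $\nu_{u_t,v_t}$ under $\lambda\mapsto\lambda/t$.

\begin{thm}\label{t:convex}
As $t\to\infty$, the measures $\nu_t$ converge weakly to $(x-y)_*\mu_{u,v}$. If $u_0=v_0$, then for every convex $\chi:\R\to\R$, the integral $\int\chi\,d\nu_t$ is non-decreasing in $t$ and tends to $\int\chi(x-y)\,d\mu_{u,v}$.
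\end{thm}

The monotonicity is a form of Busemann convexity, cf. \cite{CC,Lem1,Gu2}; we do not use these results. The proofs rest on two statements, established in Sections \ref{s:roof} and \ref{s:meas}.

\begin{prop}\label{p:slope}
For any rays $u,v$, the quotient $\frac1t\big(E(P(u_t,v_t))-E(P(u_0,v_0))\big)$ is non-increasing in $t$. As $t\to\infty$, it tends to the finite number
\[
\int_\R\big(m(P(\hat u_a,\hat v_a))-\one_{a<0}\big)\,da.
\]
In particular, (\ref{e:energy}) holds for rays with any initial point.
\end{prop}

\begin{prop}\label{p:meas}
There is a unique probability measure $\mu=\mu_{u,v}$ satisfying (\ref{e:mu}). Moreover, $\mu\{x>a\}=m(\hat u_a)$ for almost all $a$, and $\int x\,d\mu=\bE(u)$. The same holds for $y$ and $v$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:convex}]
Fix $c,s\in\R$. The ray $v_t+c+st$ has Legendre transform $\hat v_{a-s}+c$, and the constant $c$ does not affect the masses of envelopes. Apply Proposition \ref{p:slope} to $u$ and this ray, and subtract the result from (\ref{e:energy}). As $t\to\infty$, we get
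\begin{equation}\label{e:key}
\frac{A_{u_t,v_t}(c+st)-A_{u_0,v_0}(c)}t\ \nearrow\ \int_\R\big(m(\hat u_a)-m(P(\hat u_a,\hat v_{a-s}))\big)\,da.
\end{equation}
By Proposition \ref{p:meas}, the integrand equals $\mu\{y+s\le a<x\}$ for almost all $a$. So the limit is
\[
A_\infty(s):=\int(x-y-s)_+\,d\mu.
\]

Taking $c=0$, we find $\int(\lambda-s)_+\,d\nu_t\to A_\infty(s)$ for every $s$. Differentiating twice in the sense of distributions gives the weak convergence of $\nu_t$. If $u_0=v_0$, these integrals increase with $t$, and the mean of $\nu_t$ is constantly equal to $\int(x-y)\,d\mu$. Hence $\int(s-\lambda)_+\,d\nu_t$ increases to $\int(s-x+y)_+\,d\mu$ as well. Any convex function can be written as
\[
\chi(\lambda)=\chi(0)+\chi'(0+)\lambda+\int_{s>0}(\lambda-s)_+\,\chi''(ds)+\int_{s\le0}(s-\lambda)_+\,\chi''(ds).
\]
Theorem \ref{t:convex} now follows by monotone convergence.

Put $D_p:=\|x-y\|_{L^p(\mu)}$. Weak convergence gives $\liminf d_p(u_t,v_t)/t\ge D_p$ for all $p\in[1,+\infty]$. It remains to prove that
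\begin{equation}\label{e:upper}
d_p(u_t,v_t)\le d_p(u_0,v_0)+tD_p.
\end{equation}
For $0<\delta<1$ and $r\ge0$, (\ref{e:key}) gives
\[
A_{u_t,v_t}(r)\le A_{u_0,v_0}(\delta r)+tA_\infty\big((1-\delta)r/t\big),
\]
and likewise with $u,v$ exchanged. For $r=0$, the sum of these two inequalities is (\ref{e:upper}) for $p=1$. For $1<p<+\infty$, integrating them as in (\ref{e:mom}) gives
\[
d_p(u_t,v_t)^p\le\delta^{1-p}d_p(u_0,v_0)^p+(1-\delta)^{1-p}(tD_p)^p.
\]
Minimizing over $\delta$ yields (\ref{e:upper}). The case $p=+\infty$ follows by letting $p\to\infty$.
\end{proof}

\subsection{Rooftop envelopes of geodesic rays}\label{s:roof}

To prove Proposition \ref{p:slope}, we construct rays as monotone limits of segments. Both constructions are familiar for rays from $V_\theta$, see \cite{DL,DDL4,Xia1,Xia2}. We give the proofs because we need other initial points.

\begin{lem}\label{l:up}
Let $\vp^i$ be a family of subgeodesics on $]0,+\infty[$ with $\vp_t^i\le V_\theta+Ct$. Assume that $\zeta_t:=(\sup_i\vp^i_t)^*\in\cE^1$ for all $t>0$. Then there is a ray $\gamma$ from $V_\theta$ with $\gamma_t\ge\zeta_t$ and $\bE(\gamma)=\lim_{t\to\infty}E(\zeta_t)/t$.
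\end{lem}
\begin{proof}
Let $\gamma^T$ be the geodesic on $[0,T]$ from $V_\theta$ to $\zeta_T$. It dominates every $\vp^i$, so $\zeta_t\le\gamma_t^T\le V_\theta+Ct$. Comparing endpoints, we get $\gamma^T\le\gamma^{T'}$ on $[0,T]$ for $T<T'$. The regularized limit $\gamma$ is a ray, and $E(\gamma_1)=\lim E(\gamma_1^T)=\lim E(\zeta_T)/T$.
\end{proof}

\begin{lem}\label{l:down}
Let $u,v$ be rays, and let $\vp\in\cE^1$ satisfy $\vp\le P(u_0,v_0)$. The geodesics $\gamma^T$ on $[0,T]$ from $\vp$ to $P(u_T,v_T)$ decrease, as $T\to\infty$, to a ray $\gamma$ from $\vp$. We have
\[
\hat\gamma_a=P(\vp,\hat u_a,\hat v_a),\qquad\frac{E(P(u_T,v_T))-E(\vp)}T\ \searrow\ \bE(\gamma).
\]
\end{lem}
\begin{proof}
For $T<T'$, the geodesic $\gamma^{T'}$ lies below $u$ and $v$. Hence $\gamma_T^{T'}\le P(u_T,v_T)$, and so $\gamma^{T'}\le\gamma^T$ on $[0,T]$. The displayed quotient is the slope of $E$ along $\gamma^T$, so it is non-increasing. It is bounded below by (\ref{e:d1}), since $d_1(u_T,v_T)=O(T)$. Thus the limit $\gamma$ is a ray with the stated slope.

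The function $\hat\gamma_a$ is $\theta$-psh and lies below $\vp$, $\hat u_a$ and $\hat v_a$. Conversely, if a $\theta$-psh function $\psi$ lies below these three, then the subgeodesic $\psi+ta$ lies below every $\gamma^T$. Hence $\psi\le\hat\gamma_a$.
\end{proof}

For $\vp=P(u_0,v_0)$, we denote this ray by $u\wedge v$. Its Legendre transform is $P(\hat u_a,\hat v_a)$.

\begin{proof}[Proof of Proposition \ref{p:slope}]
By Lemma \ref{l:down}, it suffices to prove (\ref{e:energy}) for $u\wedge v$. We prove it for an arbitrary ray $u$. After subtracting a constant, we may assume that $u_0\le V_\theta$. Lemma \ref{l:up} gives a ray $\gamma\ge u$ from $V_\theta$ with $\bE(\gamma)=\bE(u)$.

Apply Lemma \ref{l:down} to the pair $\gamma,\gamma$ and to $\vp=u_0$. We obtain a ray from $u_0$ which lies above $u$ and has slope $\bE(u)$. It therefore equals $u$, and so $\hat u_a=P(u_0,\hat\gamma_a)$. Since $m(u_0)=m(V_\theta)$, inequality (\ref{e:lip}) gives $m(\hat u_a)=m(\hat\gamma_a)$. Thus (\ref{e:energy}) for $u$ follows from (\ref{e:energy}) for $\gamma$.
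\end{proof}

\subsection{Construction of the joint spectral measure}\label{s:meas}

For the rest of the article, we write
\[
\Phi_{a,b}:=P(\hat u_a,\hat v_b),\qquad M(a,b):=m(\Phi_{a,b}).
\]

\begin{proof}[Proof of Proposition \ref{p:meas}]
The function $M$ is non-increasing in each variable and vanishes when $a$ or $b$ is large. For $a<a'$ and $b<b'$, we have $P(\Phi_{a,b'},\Phi_{a',b})=\Phi_{a',b'}$ and $\max(\Phi_{a,b'},\Phi_{a',b})\le\Phi_{a,b}$. So (\ref{e:diamond}) gives
\[
M(a,b)-M(a',b)-M(a,b')+M(a',b')\ge0.
\]
By (\ref{e:energy}), $m(\hat u_a)$ and $m(\hat v_a)$ tend to $1$ as $a\to-\infty$. Again by (\ref{e:diamond}),
\[
m(\hat u_a)+m(\hat v_b)-1\le M(a,b)\le\min\big(m(\hat u_a),m(\hat v_b)\big).
\]
Hence $\lim_{\delta\searrow0}M(a-\delta,b-\delta)$ is the function $\mu\{x\ge a,\,y\ge b\}$ of a probability measure $\mu$, and (\ref{e:mu}) follows from the monotonicity of $M$. The three terms in (\ref{e:mu}) coincide when $a$ and $b$ are not atoms of the marginals of $\mu$, which gives uniqueness. Letting $b\to-\infty$ identifies the first marginal, and its mean is $\bE(u)$ by (\ref{e:energy}).
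\end{proof}

\section{Graded linear series, intersections and valuations}\label{s:filt}

We now prove Theorem \ref{t:filt}. Its core is the following statement, proved in Section \ref{s:inter}. The case $p=+\infty$ is treated in Section \ref{s:inf}.

\begin{prop}\label{p:inter}
Let $\cF_1,\cF_2$ be submultiplicative filtrations which are bounded above, and let $a,b\in\R$. For all $c\in\R$ with at most three exceptions,
\[
\lim_{k\to\infty}\frac1{N_k}\dim\big(\cF_1^{k(a+c)}R_k\cap\cF_2^{k(b+c)}R_k\big)=m\big(P(\psi_{a+c}^{\cF_1},\psi_{b+c}^{\cF_2})\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:filt} for $p<+\infty$]
The quotient on the left is $\mu_k\{x\ge a+c,\,y\ge b+c\}$. By Theorem \ref{t:rwn} and (\ref{e:lip}), the right-hand side is $M(a+c,b+c)$ for the rays $u^{\cF_1},u^{\cF_2}$, with finitely many exceptions. Let $c\to0$ from both sides and use (\ref{e:mu}). We obtain $\mu_k\{x\ge a,\,y\ge b\}\to\mu\{x\ge a,\,y\ge b\}$ whenever $a,b$ are not atoms of the marginals of $\mu=\mu_{u^{\cF_1},u^{\cF_2}}$. Thus $\mu_k\to\mu$ weakly. The supports are uniformly bounded, so the moments converge, and (\ref{e:filt}) follows from (\ref{e:main}).
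\end{proof}

\begin{rem}
The proof of the weak convergence does not need the lower bound on the weights. It applies to any filtrations which are bounded above and whose test curves have finite energy.
\end{rem}

\subsection{The volume of an intersection}\label{s:inter}

Let $\cF$ be submultiplicative and bounded above, and let $W=W^a$ with $a<a^+$. By Boucksom--Chen \cite[Lemma 1.6]{BC}, $W$ contains an ample series. In particular, for large $l$, the system $W_l$ defines a birational map onto its image. Let $W^{[l]}_j\subset W_{lj}$ be the image of $\operatorname{Sym}^jW_l$. By Lazarsfeld--Musta\c t\u a \cite[Theorems 2.13 and 3.5]{LM}, the limit $\vol(W):=\lim n!\dim W_k/k^n$ exists, and $l^{-n}\vol(W^{[l]})\to\vol(W)$.

Let $\pi:Y\to X$ be a smooth projective model which resolves the base ideal of $W_l$. Write $\pi^*L^l=G+D$, with $D$ the fixed divisor and $G$ free. By birationality, the image of $Y$ has degree $(G^n)$. Therefore
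\begin{equation}\label{e:codim}
\dim W_j^{[l]}=\frac{(G^n)}{n!}j^n+o(j^n)=h^0(Y,jG)+o(j^n).
\end{equation}
The current $l\pi^*\theta_{\psi_{W,l}}-[D]$ lies in $c_1(G)$ and has bounded potentials, so $(G^n)=l^nV\,m(\psi_{W,l})$. Letting $l\to\infty$ through factorials, we recover the formula of Hisamoto \cite{His1}:
\begin{equation}\label{e:his}
\lim_{k\to\infty}\frac{\dim W_k^a}{N_k}=m(\psi^\cF_a),\qquad a\ne a^+.
\end{equation}
For $a>a^+$, both sides are zero.

\begin{proof}[Proof of Proposition \ref{p:inter}]
Let $W,W'$ be the series of $\cF_1,\cF_2$ at the levels $a+c$ and $b+c$. Then $W\cap W'$ is the series at level $c$ of the submultiplicative filtration with weights $\min(w_{\cF_1}-ka,w_{\cF_2}-kb)$. We exclude the three values of $c$ for which one of these three levels is the corresponding $a^+$. By (\ref{e:his}), the limit in question exists and equals $m(\psi_{W\cap W'})$. This is at most $m(P(\psi_W,\psi_{W'}))$, since $\psi_{W\cap W'}\le P(\psi_W,\psi_{W'})$.

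For the opposite inequality, we may assume that $W$ and $W'$ contain ample series, since otherwise the right-hand side is zero. Fix a large $l$ and a common resolution, with $\pi^*L^l=G+D=G'+D'$. Let $D''$ be the coefficientwise maximum of $D$ and $D'$. As subspaces of $R_{lj}$,
\[
H^0(Y,jG)\cap H^0(Y,jG')=H^0\big(Y,j(\pi^*L^l-D'')\big).
\]
By (\ref{e:codim}), applied to $W$ and to $W'$, we deduce
\[
\dim(W_{lj}\cap W'_{lj})\ge h^0\big(Y,j(\pi^*L^l-D'')\big)-o(j^n).
\]

Put $\vp_l:=P(\psi_{W,l},\psi_{W',l})$. If $\vp_l\not\equiv-\infty$, the generic Lelong numbers of $l\pi^*\theta_{\vp_l}$ dominate the coefficients of both $D$ and $D'$. So $l\pi^*\theta_{\vp_l}-[D'']$ is a closed positive current in $c_1(\pi^*L^l-D'')$. Its non-pluripolar mass is $l^nV\,m(\vp_l)$, and it is at most $\vol(\pi^*L^l-D'')$ by \cite[\S1]{BEGZ}. Hence the limit in question is at least $m(\vp_l)$. Finally, as $l\to\infty$ through factorials, $m(\vp_l)\to m(P(\psi_W,\psi_{W'}))$ by (\ref{e:lip}) and the continuity of $m$ along increasing sequences.
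\end{proof}

\subsection{The uniform distance}\label{s:inf}

\begin{proof}[Proof of Theorem \ref{t:filt} for $p=+\infty$]
Put $u=u^{\cF_1}$, $v=u^{\cF_2}$, $w_i=w_{\cF_i}$ and $s=d^c_{+\infty}(u,v)$. The weak convergence of $\mu_k$ gives
\begin{equation}\label{e:liminf}
s\le\liminf_{k\to\infty}\|x-y\|_{L^\infty(\mu_k)}.
\end{equation}
Equivalent filtrations have the same ray, by (\ref{e:filt}) and (\ref{e:upper}) for $p=1$. Thus the left-hand side of (\ref{e:infty}) is at most the right-hand side.

Conversely, define $\cF_1',\cF_2'$ by $w_1'=\min(w_1,w_2+ks)$ and $w_2'=\min(w_2,w_1+ks)$. These filtrations are bounded and submultiplicative, and $|w_1'-w_2'|\le ks$. They split in the basis from (\ref{e:muk}). So $d_1(\cF_1,\cF_1')=\int(x-y-s)_+\,d\mu_{u,v}=0$, and similarly $\cF_2\sim\cF_2'$. This proves (\ref{e:infty}).

Now let $\cF_1,\cF_2$ be valuative. An error $o(k)$ in the weights changes neither side of (\ref{e:filt}), so we may assume that $w_2=\inf_i(\kappa_i\ord_{F_i}+kc_i)$ exactly, and similarly for $w_1$. Write $\ord_{F_i}(\vp)$ for the generic Lelong number of $\vp$ along $F_i$. The functions defining $\psi_b^{\cF_2}$ satisfy $\kappa_i\ord_{F_i}+c_i\ge b$. This bound passes to regularized suprema, hence to $\hat v_b=P[\psi_b^{\cF_2}]$ for all $b$ but one.

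By (\ref{e:upper}), we have $u_t\le v_t+st$, and so $\hat u_a\le\hat v_{a-s}$. Let $\sigma\in R_k$ have sup-norm one. For $a<w_1(\sigma)/k$, we get $\frac1k\log|\sigma|^2\le\hat u_a\le\hat v_{a-s}$. Comparing Lelong numbers and letting $a\nearrow w_1(\sigma)/k$, we obtain $w_2(\sigma)\ge w_1(\sigma)-ks$. By symmetry, $|w_1-w_2|\le ks$. Together with (\ref{e:liminf}), this proves (\ref{e:filt}).

Finally, on $(\PP^1,\mathcal O(1))$, give a section of degree $k$ the weight $0$ if it vanishes at a fixed point, and $-k$ otherwise. This submultiplicative filtration is equivalent to the trivial one, but is at $d_{+\infty}$-distance $1$ from it. So (\ref{e:filt}) fails for this pair.
\end{proof}

\section{Staircases, half-planes and flat cones}\label{s:flat}

This section proves Theorem \ref{t:flat}. We fix rays $u,v$ from $V_\theta$ and write $\mu=\mu_{u,v}$. The family $\Phi_{a,b}$ is jointly concave in $(a,b)$ and non-increasing in each variable. We call $C\subset\R^2$ an \emph{upper set} if $C+[0,+\infty[^2\,\subset C$, and we put
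\[
\psi_C:=\big(\sup_{(a,b)\in C}\Phi_{a,b}\big)^*.
\]

\begin{prop}\label{p:region}
For any closed convex upper sets $C,C'\subset\R^2$,
\[
\mu\big(\operatorname{int}(C\cap C')\big)\le m\big(P(\psi_C,\psi_{C'})\big)\le\mu(C\cap C').
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:flat}]
For $f\in\mathcal C$, the family $\psi^f_\tau:=\psi_{\{f\ge\tau\}}$ is concave and non-increasing in $\tau$. It equals $-\infty$ for large $\tau$, since $\Phi_{a,b}$ does when $a$ or $b$ is large. For $\tau\le f(a,a)$, it dominates $\Phi_{a,a}$, the Legendre transform of $u\wedge v$. So it increases to $V_\theta$ as $\tau\to-\infty$, and it is a test curve. By Proposition \ref{p:region}, $m(\psi^f_\tau)\ge\mu\{f>\tau\}$, so it has finite energy. Its ray is $f(u,v)$, by the minimality property stated after Theorem \ref{t:rwn}.

By (\ref{e:lip}), replacing $\psi^f_\tau$ and $\psi^g_{\tau'}$ by $P[\psi^f_\tau]$ and $P[\psi^g_{\tau'}]$ does not change the mass of their rooftop envelope. Proposition \ref{p:region} then shows that $(f,g)_*\mu$ satisfies (\ref{e:mu}) for the rays $f(u,v)$ and $g(u,v)$, away from two lines. This identifies their joint spectral measure, and the formula for distances follows from (\ref{e:main}).

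For $f=x$, we have $\psi^f_\tau\le\hat u_\tau$, so $f(u,v)\le u$. Both rays have slope $\int x\,d\mu$, so they coincide. The case $f=y$ is symmetric.
\end{proof}

\subsection{The lower bound: staircases}

Since $P(\psi_C,\psi_{C'})\ge\psi_{C\cap C'}$, the lower bound in Proposition \ref{p:region} follows from the next lemma.

\begin{lem}\label{l:stair}
For any upper set $C$, we have $m(\psi_C)\ge\mu(\operatorname{int}C)$.
\end{lem}
\begin{proof}
The interior of $C$ is a countable union of quadrants $Q_i=\{x>a_i,\,y>b_i\}$, where $(a_i,b_i)\in C$ and $a_i,b_i$ are not atoms of the marginals. It suffices to treat a finite union. After discarding redundant quadrants, we may assume that $a_1<\dots<a_J$ and $b_1>\dots>b_J$.

Put $\vp_j:=\max_{i\le j}\Phi_{a_i,b_i}$. Then $\vp_j\le\hat v_{b_j}$, so $P(\vp_j,\Phi_{a_{j+1},b_{j+1}})\le\Phi_{a_{j+1},b_j}$. By (\ref{e:diamond}),
\[
m(\vp_{j+1})-m(\vp_j)\ge M(a_{j+1},b_{j+1})-M(a_{j+1},b_j)=\mu\big(Q_{j+1}\setminus(Q_1\cup\dots\cup Q_j)\big).
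\]
Summing over $j$, we get $m(\psi_C)\ge m(\vp_J)\ge\mu(Q_1\cup\dots\cup Q_J)$.
\end{proof}

\subsection{The upper bound: half-planes}

The upper bound comes from an energy estimate along one geodesic segment.

\begin{lem}\label{l:seg}
Let $\vp_r$, $r\in[0,1]$, be a geodesic in $\cE^1$, and let $\nu=\nu_{\vp_1,\vp_0}$. For any $r_j\in[0,1]$ and $c_j\in\R$,
\[
E\big(P(\vp_{r_1}+c_1,\dots,\vp_{r_J}+c_J)\big)\le E(\vp_0)+\int\min_j(r_j\lambda+c_j)\,d\nu.
\]
\end{lem}
\begin{proof}
Discard the indices which are not needed for the minimum on the right; this can only increase the left-hand side. We may then assume that $r_1<\dots<r_J$ and that the piecewise affine function $c(r)$ with $c(r_j)=c_j$ is convex. For $i\le j$, put
\[
B_{ij}:=\inf_{r_i\le r\le r_j}\big(\vp_r+c(r)\big),\qquad\beta_{ij}(\lambda):=\inf_{r_i\le r\le r_j}\big(r\lambda+c(r)\big).
\]
The curve $\vp_r+c(r)$ is a subgeodesic, so $B_{ij}$ is $\theta$-psh. It is a geodesic on each $[r_j,r_{j+1}]$, so $B_{j,j+1}=P(\vp_{r_j}+c_j,\vp_{r_{j+1}}+c_{j+1})$. Hence every $B_{ij}$ dominates the envelope in the statement, and in particular lies in $\cE^1$. Also, $\beta_{1J}=\min_j(r_j\lambda+c_j)$. It thus suffices to prove, for $(i,j)=(1,J)$, the identity
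\begin{equation}\label{e:B}
E(B_{ij})=E(\vp_0)+\int\beta_{ij}\,d\nu.
\end{equation}

For $i=j$, it holds because $E$ is affine along geodesics and $\nu$ has mean $E(\vp_1)-E(\vp_0)$. Next, let $s$ be the slope of $c$ on $[r_j,r_{j+1}]$. As $\vp_r+sr$ is the geodesic from $\vp_0$ to $\vp_1+s$, (\ref{e:nu}) gives
\[
d_1(\vp_{r_j}+c_j,\vp_{r_{j+1}}+c_{j+1})=(r_{j+1}-r_j)\int|\lambda+s|\,d\nu=\int|\beta_{jj}-\beta_{j+1,j+1}|\,d\nu.
\]
With (\ref{e:d1}), this proves (\ref{e:B}) for the pair $(j,j+1)$.

A convex function of $r$ cannot take values smaller than its value at $r_j$ on both sides of $r_j$. Therefore, pointwise on $X$,
\[
\min(B_{1j},B_{j,j+1})=B_{1,j+1},\qquad\max(B_{1j},B_{j,j+1})=B_{jj}.
\]
By Lemma \ref{l:val}, $E(B_{1,j+1})=E(B_{1j})+E(B_{j,j+1})-E(B_{jj})$. For the same reason, $\beta_{1,j+1}=\beta_{1j}+\beta_{j,j+1}-\beta_{jj}$. We conclude by induction on $j$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition \ref{p:region}]
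We may assume that $C$ and $C'$ are non-empty. Each is then a countable intersection of half-planes $\{\ell\ge0\}$, with $\ell=rx+(1-r)y+c$ and $r\in[0,1]$. Take finitely many of these functions, $\ell_j=r_jx+(1-r_j)y+c_j$, and put
\[
f:=\min_j\ell_j,\qquad\Psi_\tau:=P\big(\psi_{\{\ell_1\ge\tau\}},\dots,\psi_{\{\ell_J\ge\tau\}}\big).
\]
Since $P(\psi_C,\psi_{C'})\le\Psi_0$, it is enough to show that $m(\Psi_0)\le\mu\{f\ge0\}$. As $\Psi_\tau\ge\psi_{\{f\ge\tau\}}$, Lemma \ref{l:stair} gives
\begin{equation}\label{e:low}
m(\Psi_\tau)\ge\mu\{f>\tau\}.
\end{equation}

Put $\zeta_t:=(\sup_\tau(\Psi_\tau+t\tau))^*$. From $\Psi_{a+\min c_j}\ge\Phi_{a,a}$, we get $\zeta_t\ge(u\wedge v)_t+t\min c_j$, so $\zeta_t\in\cE^1$. Let $\vp^t_r$, $r\in[0,1]$, be the geodesic from $v_t$ to $u_t$. It dominates the subgeodesics $r\mapsto\Phi_{a,b}+t(ra+(1-r)b)$. Hence $\psi_{\{\ell_j\ge\tau\}}+t\tau\le\vp^t_{r_j}+tc_j$, and
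\[
\zeta_t\le P\big(\vp^t_{r_1}+tc_1,\dots,\vp^t_{r_J}+tc_J\big).
\]
By Lemma \ref{l:seg} and Theorem \ref{t:convex},
\[
\frac{E(\zeta_t)}t\le\bE(v)+\int\min_j(r_j\lambda+c_j)\,d\nu_t\ \longrightarrow\ \int f\,d\mu.
\]

Lemma \ref{l:up} now gives a ray $\gamma$ with $\hat\gamma_\tau\ge\Psi_\tau$ and $\bE(\gamma)\le\int f\,d\mu$. By (\ref{e:energy}),
\[
\int_\R\big(m(\Psi_\tau)-\one_{\tau<0}\big)\,d\tau\le\int f\,d\mu=\int_\R\big(\mu\{f>\tau\}-\one_{\tau<0}\big)\,d\tau.
\]
So (\ref{e:low}) is an equality for almost all $\tau$. Letting such $\tau$ increase to $0$, we obtain $m(\Psi_0)\le\mu\{f\ge0\}$.
\end{proof}

\section{Nine points, jumping volumes and slow convergence}\label{s:slow}

We finally prove Theorem \ref{t:slow}. We construct a family of pairs of test configurations in which the chordal distance drops on a dense set of parameters, while the distance at each finite time varies continuously.

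Let $C\subset\PP^2$ be a smooth cubic and $H$ the class of a line. Fix $z_2,\dots,z_9\in C$ such that $H|_C,z_2,\dots,z_9$ are linearly independent over $\mathbb Z$ in $\Pic(C)$. These points are distinct, and no three are collinear. Let $C^\circ\subset C$ be the cofinite set of points $z$ which differ from $z_2,\dots,z_9$ and are not collinear with two of $z_2,z_3,z_4$. For $z\in C^\circ$, put
\[
Z_1=\{z,z_2,z_3,z_4\},\qquad Z_2=\{z_5,\dots,z_9\}.
\]

The Seshadri constants of $L=\mathcal O(30)$ along $Z_1$ and $Z_2$ are $15$ and $12$. Hence the deformations to the normal cones of $Z_1$ and $Z_2$, with parameter $11$, are ample test configurations \cite[\S4]{RT}. After twisting by a multiple of the central fiber, their filtrations have the weights
\[
w_i(\sigma)=\min\big(\min_{q\in Z_i}\ord_q\sigma,\ 11k\big),\qquad\sigma\in R_k.
\]
Denote their rays by $u^z$ and $v$. Fix $p\in]1,+\infty[$, and put $\Delta(z):=d_p^c(u^z,v)$ and $\Delta_t(z):=d_p(u^z_t,v_t)/t$. By Theorem \ref{t:main}, $\Delta_t(z)\le\Delta(z)$.

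\begin{prop}\label{p:jump}
The function $\Delta(z)$ equals a constant $\Delta_0$ outside a countable set, and it is strictly smaller than $\Delta_0$ on a dense subset of $C^\circ$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:slow}]
We first check that $\Delta_t$ is continuous. For $z'$ near $z$, there is $g\in\mathrm{SL}_3(\mathbb C)$ which sends the set $Z_1$ for $z$ to the set $Z_1$ for $z'$, and which tends to the identity as $z'\to z$. This element acts on $L$ and changes the initial metric by a uniformly small amount. By (\ref{e:FS}), $u_t^{z'}-u^z_t\circ g^{-1}$ then tends to zero uniformly. Since $u_t^z$ is continuous \cite{PS2}, we get $u_t^{z'}\to u_t^z$ uniformly, as required.

It follows that for every integer $N\ge1$, the set
\[
U_N:=\{z\in C^\circ:\ \Delta_0-\Delta_t(z)>N\epsilon(t)\text{ for some }t>N\}
\]
is open. It contains every $z$ with $\Delta(z)<\Delta_0$, so it is dense. By Baire's theorem, there is $z\in\cap_NU_N$ with $\Delta(z)=\Delta_0$. The rays $u^z,v$ have the required property.
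\end{proof}

\begin{proof}[Proof of Proposition \ref{p:jump}]
Let $S_z$ be the blow-up of the nine points, with exceptional curves $e_1,\dots,e_9$ and canonical class $K$. Put $\Sigma_1=e_1+\dots+e_4$, $\Sigma_2=e_5+\dots+e_9$ and $D_{a,b}=30H-a\Sigma_1-b\Sigma_2$. The strict transform of $C$ lies in $|-K|$ and $K^2=0$, so $-K$ is nef.

By Theorem \ref{t:filt} and the continuity of the volume, $\mu=\mu_{u^z,v}$ is supported in $[0,11]^2$ and satisfies $\mu\{x>a,\,y>b\}=\vol_{S_z}(D_{a,b})/900$ for $a,b\in]0,11[$. For $x,y\ge0$, we have
\[
|x-y|^p=x^p+y^p-p(p-1)\int_0^x\!\!\int_0^y|a-b|^{p-2}\,db\,da.
\]
The marginals of $\mu$ do not depend on $z$, because the sets $Z_1$ are projectively equivalent. Thus (\ref{e:main}) gives
\begin{equation}\label{e:vol}
\Delta(z)^p=\mathrm{const}-\frac{p(p-1)}{900}\int_0^{11}\!\!\int_0^{11}|a-b|^{p-2}\vol_{S_z}(D_{a,b})\,db\,da.
\end{equation}

Call $z$ \emph{general} if the restriction $\Pic(S_z)\to\Pic(C)$ is injective and $h^0$ of every class in $\Pic(S_z)\simeq\mathbb Z^{10}$ takes its minimal value over the family. By the choice of $z_2,\dots,z_9$ and by semicontinuity, this excludes only countably many $z$. The volume function is the same for all general $z$, and at any other $z$ it is at least as large. By (\ref{e:vol}) and the continuity of the volume, it suffices to find, for a dense set of $z$, one class $D_{a,b}$ with $a,b\in]0,11[$ whose volume is strictly larger than the general one.

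For $j\ge1$, consider $\alpha_j=e_2-e_5-jK$, so that $\alpha_j^2=-2$ and $\alpha_j\cdot K=0$. The points $z\in C$ for which $\alpha_j|_C$ is trivial form a coset of the $j$-torsion subgroup. The union of these cosets is dense. Fix such a point $z\in C^\circ$. Then $\alpha_j$ is effective on $S_z$, by the following classical argument. Riemann--Roch gives $\chi(\alpha_j)=0$. By Serre duality and $\alpha_j\cdot H>0$, we have $h^2(\alpha_j)=h^2(\alpha_j+K)=0$. So $H^1(S_z,\alpha_j)$ surjects onto $H^1(C,\mathcal O_C)\ne0$, and $h^0(\alpha_j)=h^1(\alpha_j)\ge1$.

Let $\xi>0$ be small, put $\kappa=\xi/j$, and define $\eta<0$ by $4\xi+5\eta=\kappa$. The class $D=-K+\xi\Sigma_1+\eta\Sigma_2$ satisfies $10D=D_{a,b}$ with $(a,b)$ close to $(10,10)$, and
\[
-K\cdot D=\kappa,\qquad D^2=2\kappa-4\xi^2-5\eta^2>\kappa^2,\qquad D\cdot\alpha_j=j\kappa+\eta-\xi=\eta<0.
\]
As $D^2>0$ and $D\cdot H>0$, the class $D$ is big on every surface of the family. On our special surface it is not nef. Its Zariski decomposition then has a non-zero negative part $N$, and $\vol(D)=D^2-N^2>D^2$.

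On a general surface, let $\Gamma$ be an irreducible curve with $\Gamma^2<0$. If $K\cdot\Gamma=0$, then $\Gamma$ is disjoint from $C$, which contradicts the injectivity of the restriction. So by adjunction $\Gamma^2=K\cdot\Gamma=-1$. The class $D-\kappa\Gamma$ is orthogonal to the non-zero isotropic class $K$, and the Hodge index theorem gives
\[
0\ge(D-\kappa\Gamma)^2=D^2-2\kappa\,D\cdot\Gamma-\kappa^2.
\]
Hence $D\cdot\Gamma>0$. Thus $D$ is nef on a general surface, and there $\vol(D)=D^2$. This is the strict inequality we needed.
\end{proof}

\begin{rem}\label{r:p1}
For $p=1$, the conclusion of Theorem \ref{t:slow} holds on $(\PP^2\times\PP^1,\mathcal O(30,2))$. Multiply the first test configuration by the product configuration of $(\PP^1,\mathcal O(2))$ with weights $-k,\dots,k$, and the second by the trivial one. This adds to $x$ an independent variable, uniformly distributed in $[-1,1]$. It therefore replaces $|\lambda|^p$ by a convex function with second derivative $\one_{[-1,1]}$, and the kernel $p(p-1)|a-b|^{p-2}$ in (\ref{e:vol}) by $\one_{|a-b|\le1}$. The volume jumps arbitrarily close to $(10,10)$, so the rest of the proof is unchanged.
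\end{rem}

\end{document}
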